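\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\HM}{\mathcal{M}}
\newcommand{\HN}{\mathcal{N}}
\newcommand{\HI}{\mathcal{I}}
\newcommand{\HL}{\mathcal{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Limits of finite codimensional submodules in $H^2(\D^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every invariant subspace of the Hardy space over the disk is a strong limit of invariant subspaces of finite codimension. This paper determines which submodules of $H^2(\D^2)$ have this property. They are exactly those for which the Berezin transform of the orthogonal projection is dominated by the Fredholm determinant of the fringe operator. An equivalent condition is that one explicit inner function divides another. Every singly generated submodule is such a limit, and every such limit is Hilbert-Schmidt. A submodule containing a nonzero polynomial is Hilbert-Schmidt if and only if it is unitarily equivalent to such a limit.
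\end{abstract}

\section{Introduction}
Let $H^2(\D^2)$ be the Hardy space over the bidisk, with variables $z$ and $w$. A submodule is a closed subspace $\HM$ that is invariant under multiplication by $z$ and $w$. We write $R_z,R_w$ for the restrictions of these two operators to $\HM$, and $S_z,S_w$ for their compressions to $\HM^\perp$. The simplest submodules are those of finite codimension, which are given by finitely many vanishing conditions (\cite{AC}). Among them are the submodules $\HI(Z)$ of functions vanishing on a finite set $Z\subset\D^2$. We call $\HM$ \emph{approximable} if there are submodules $\HM_n$ of finite codimension with $P_{\HM_n}\to P_\HM$ in the strong operator topology.

In $H^2(\D)$ every invariant subspace is approximable, by Beurling's theorem and Carath\'eodory's approximation of inner functions by finite Blaschke products. For other spaces the question is the strong form of Nikolski's problem of approximate spectral synthesis (\cite{Ni}). Shimorin \cite{Sh} proved that a nonzero invariant subspace of the Bergman space is approximable if and only if it has index one. Recent results for weighted Bergman spaces and for the Dirichlet space are in \cite{LLZ} and \cite{CFG}. The purpose of this paper is to solve the problem for $H^2(\D^2)$.

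The answer is tied to the core operator
$$C_\HM=I-R_zR_z^*-R_wR_w^*+R_zR_wR_z^*R_w^*$$
of \cite{GY}. The submodule $\HM$ is said to be Hilbert-Schmidt if $C_\HM$ is. Yang \cite{Ya99} conjectured that all finitely generated submodules are Hilbert-Schmidt. Luo, Izuchi and Yang \cite{LIY} proved this when $\HM$ contains $z-\varphi(w)$ for a finite Blaschke product $\varphi$, and Wang, Zhao and Zhu \cite{WZZ} proved it when $\HM$ contains a nonzero polynomial. Luo, Yang and Zu \cite{LYZ} have recently shown that the conjecture is true for one generator and false for two. They also characterized Hilbert-Schmidt submodules in terms of the action of $S_w$ on $\ker S_z$. We will see that the same operator decides approximability.

Let $\varphi_\alpha(x)=(x-\alpha)/(1-\bar\alpha x)$. For $\lambda=(\lambda_1,\lambda_2)\in\D^2$, let $k_\lambda$ be the reproducing kernel of $H^2(\D^2)$ at $\lambda$, put $X_\lambda=[\varphi_{\lambda_1}(R_z)^*,\varphi_{\lambda_2}(R_w)]$, and define
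$$\kappa_\HM(\lambda)=\frac{\|P_\HM k_\lambda\|^2}{\|k_\lambda\|^2},\qquad D_\HM(\lambda)=\det(I-X_\lambda^*X_\lambda).$$
The determinant is taken to be $0$ if $X_\lambda$ is not Hilbert-Schmidt. For $\alpha\in\D$ let
$$\HM_\alpha=\{f(\alpha,\cdot):f\in\HM\},\qquad B_\alpha=S_w|\ker(S_z-\alpha).$$
If $\HM_\alpha\ne0$, its closure is $\theta_\alpha H^2(\D)$ for an inner function $\theta_\alpha$. If $B_\alpha$ is a weak contraction of class $C_0$, the determinant of its characteristic function is an inner function $d_\alpha$, and $|d_\alpha(w)|^2=\det\varphi_w(B_\alpha)^*\varphi_w(B_\alpha)$ (see \cite{Be,NF}). On the zero space we put $d_\alpha=1$. In finite dimensions $d_\alpha$ is the Blaschke product formed from the eigenvalues of $B_\alpha$. Our main result is the following.

\begin{theorem}\label{main}
For a nonzero submodule $\HM$ of $H^2(\D^2)$ the following are equivalent.\\
(i) $\HM$ is approximable.\\
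(ii) There are finite sets $Z_n\subset\D^2$ with $P_{\HI(Z_n)}\to P_\HM$ strongly.\\
(iii) $\kappa_\HM(\lambda)\le D_\HM(\lambda)$ for every $\lambda\in\D^2$.\\
(iv) For a dense set of $\alpha\in\D$ with $\HM_\alpha\neq0$, the operator $B_\alpha$ is a weak contraction of class $C_0$ and $d_\alpha$ divides $\theta_\alpha$.\\
If they hold, then the condition in (iv) is satisfied whenever $\HM_\alpha\ne0$.
\end{theorem}

It follows that every singly generated submodule is approximable, and that every approximable submodule is Hilbert-Schmidt. There are finitely generated Hilbert-Schmidt submodules that are not approximable. For the class of submodules in the closing conjecture of \cite{LIY}, however, the two notions agree up to unitary equivalence of modules.

\begin{theorem}\label{poly}
A submodule that contains a nonzero polynomial is Hilbert-Schmidt if and only if it is unitarily equivalent to an approximable submodule.
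\end{theorem}

In Section 2 we compute the determinant of the fringe operator and obtain the necessity of (iii) and (iv). Section 3, the main part of the paper, constructs the approximating submodules. Section 4 contains the proof of Theorem \ref{poly} and other consequences, including a criterion for the submodules studied in \cite{LIY}.

\section{Fringe operator}
Integrals over $\T^n$ are taken with respect to normalized Lebesgue measure, and $\mathcal S_p$ denotes the Schatten class. A \emph{row} is a holomorphic function with values in the dual of a separable Hilbert space $E$. If $\nu$ is a bounded row on $\D$, we give the space $\nu H^2(\D,E)$ the norm
$$\|f\|_\nu=\min\{\|c\|_{H^2(\D,E)}:\nu c=f\}.$$
Its reproducing kernel is $\nu(x)\nu(x')^*/(1-x\bar x')$.

For $0\le A\le I$, let $\det A$ be the infimum of the determinants of the finite dimensional compressions of $A$. This is the Fredholm determinant if $I-A\in\mathcal S_1$, and it is $0$ otherwise. It is the limit along any increasing sequence of finite dimensional subspaces with dense union. As an infimum, it is upper semicontinuous in the weak operator topology. In particular $D_\HM$ is upper semicontinuous on $\D^2$. Automorphisms of $\D^2$ act unitarily on $H^2(\D^2)$. They preserve approximability, and they change $\kappa_\HM$ and $D_\HM$ by composition.

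Let $\HM\ne0$ and $E=\HM\ominus z\HM$. We identify $\HM=\bigoplus z^nE$ with $H^2(\D,E)$. Then $R_w$ is multiplication by an operator-valued inner function $W(z)$. Define
$$\Theta(\alpha)e=e(\alpha,\cdot),\qquad a(z,w)e=e(z,w),\qquad e\in E.$$
The function $\Theta$ is inner, $\ran\Theta(\alpha)=\HM_\alpha$, and $\Theta(\alpha)W(\alpha)=M_w\Theta(\alpha)$. The reproducing kernel of $\HM$ is $a(z,w)a(z',w')^*/(1-z\bar z')$. Hence
\begin{equation}\label{row}
a(z,w)(W(z)-w)=0,\qquad \kappa_\HM(z,w)=(1-|w|^2)\|a(z,w)\|^2.
\end{equation}
The fringe operator of \cite{Ya01,LIY} at $\lambda$ is the compression of $\varphi_{\lambda_2}(R_w)$ to $\HM\ominus(z-\lambda_1)\HM$. It is unitarily equivalent to $\varphi_{\lambda_2}(W(\lambda_1))$. So \cite[Proposition 2.2]{LIY} gives
\begin{equation}\label{fringe}
D_\HM(z,w)=\det\varphi_w(W(z))^*\varphi_w(W(z)).
\end{equation}

The next lemma is a quantitative form of the multiplicity one case of a theorem of Gamal' \cite{Ga}. Gram determinants are used in a similar way in \cite[Lemma 4.1]{LYZ}.

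\begin{lemma}\label{gram}
Let $\beta\ne0$ be a bounded row on $\D$. Write $\beta=\theta\chi\beta^0$, where $\theta$ is the greatest common inner divisor of the entries of $\beta$, and $\chi$ is outer with $|\chi|=\|\beta\|$ on $\T$. Let $S$ be multiplication by the variable on $(\beta H^2(\D,E),\|\cdot\|_\beta)$. Then
$$\det\varphi_w(S)^*\varphi_w(S)=\|\beta^0(w)\|^2>0,\qquad w\in\D.$$
\end{lemma}
\begin{proof}
Dividing by $\theta\chi$ and changing the variable, we may assume that $\beta=\beta^0$ and $w=0$. Then $\beta(0)\ne0$. Let $x_j$ be the vector that represents the $j$th Taylor coefficient. These vectors span a dense subspace, and
$$S^*x_0=0,\qquad S^*x_j=x_{j-1},\qquad \|x_0\|=\|\beta(0)\|.$$
Let $\gamma_n$ be the squared distance from $x_n$ to the span of $x_0,\dots,x_{n-1}$. A comparison of Gram determinants shows that the compression of $SS^*$ to $\operatorname{span}\{x_0,\dots,x_n\}\ominus\C x_0$ has determinant $\|\beta(0)\|^2/\gamma_n$.

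We have $\|\sum c_jx_j\|=\|M_\beta^*\sum c_jw^j\|$. Thus $\gamma_n$ is the minimum, over polynomials $q$ with $q(0)=1$, of the sum of the squared norms of the first $n+1$ Taylor coefficients of $q\beta$. So $\gamma_n$ increases to a limit $\gamma\le1$. A coefficientwise cluster point of the minimizers is a power series $q$ with $q(0)=1$ and $\|q\beta\|_{H^2}^2\le\gamma$. The entries of $\beta$ have no common inner factor, so $q$ is in the Smirnov class. Since $|q|=\|q\beta\|$ on $\T$, we get $1\le\|q\|_2^2\le\gamma$.

Therefore $\det(SS^*|x_0^\perp)=\|\beta(0)\|^2>0$. As $S$ is injective, it maps invertibly onto $x_0^\perp$, and $S^*S$ has the same determinant.
\end{proof}

We use the following result. It is stated in \cite{LYZ} at the origin. The general case follows because the core operators of $\HM$ and of its image under an automorphism are congruent (\cite{Ya05}).

\begin{theorem}[{\cite[Theorem 3.6]{LYZ}}]\label{LYZ}
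Suppose $\HM_\alpha\ne0$ and $w\in\D$. Then $\HM$ is Hilbert-Schmidt if and only if $X_{(\alpha,w)}\in\mathcal S_2$, if and only if $B_\alpha$ is a weak contraction of class $C_0$. In this case $\|C_\HM\|_2^2=1+2\|X_{(0,0)}\|_2^2$.
\end{theorem}

\begin{prop}\label{slice}
Suppose $\HM_\alpha\ne0$. Then $\kappa_\HM(\alpha,\cdot)\le D_\HM(\alpha,\cdot)$ on $\D$ if and only if $B_\alpha$ is a weak contraction of class $C_0$ and $d_\alpha$ divides $\theta_\alpha$.
\end{prop}
\begin{proof}
The inequality forces $D_\HM(\alpha,w)>0$ for some $w$. By Theorem \ref{LYZ}, we may therefore assume in both directions that $B_\alpha$ is a weak contraction of class $C_0$.

Put $\beta(w)=a(\alpha,w)(I-W(\alpha)W(\alpha)^*)^{1/2}$. By (\ref{row}),
$$a(\alpha,w)a(\alpha,w')^*=\frac{\beta(w)\beta(w')^*}{1-w\bar w'},\qquad \|\beta(w)\|^2=\kappa_\HM(\alpha,w)\le1.$$
So the compression of $W(\alpha)$ to $(\ker\Theta(\alpha))^\perp$ is unitarily equivalent to the operator $S$ of Lemma \ref{gram}, and $\beta=\theta_\alpha\chi\beta^0$ with $|\chi|\le1$. In $\HM\ominus(z-\alpha)\HM$, the subspace $\ker\Theta(\alpha)$ corresponds to $\varphi_\alpha(z)\ker(S_z-\alpha)$, and the restriction of $W(\alpha)$ to it is unitarily equivalent to $B_\alpha$ (\cite[Lemma 3.3]{LYZ}). Thus
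$$\varphi_w(W(\alpha))\cong\begin{pmatrix}\Phi_0&Y\\0&\Phi_1\end{pmatrix},\qquad \Phi_0=\varphi_w(B_\alpha),\quad\Phi_1=\varphi_w(S).$$
If $d_\alpha(w)=0$, then $\Phi_0$ has a kernel and $D_\HM(\alpha,w)=0$. Otherwise $\Phi_0$ is invertible. Since the matrix is a contraction, $Y=(I-\Phi_0\Phi_0^*)^{1/2}\Gamma(I-\Phi_1^*\Phi_1)^{1/2}$ with $\|\Gamma\|\le1$, so $Y\in\mathcal S_1$. Taking a Schur complement in (\ref{fringe}) gives $D_\HM(\alpha,w)=\det\Phi_0^*\Phi_0\cdot\det\Phi_1^*\Phi_1$. In both cases
$$D_\HM(\alpha,w)=|d_\alpha(w)|^2\|\beta^0(w)\|^2,\qquad \kappa_\HM(\alpha,w)=|\theta_\alpha(w)\chi(w)|^2\|\beta^0(w)\|^2.$$
Finally, $|\theta_\alpha\chi|\le|d_\alpha|$ on $\D$ if and only if $d_\alpha$ divides $\theta_\alpha$.
\end{proof}

\begin{corollary}\label{nec}
In Theorem \ref{main}, (iii) and (iv) are equivalent, they imply the last assertion, and they follow from (i).
\end{corollary}
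\begin{proof}
The first two claims follow from Proposition \ref{slice}, the continuity of $\kappa_\HM$ and the upper semicontinuity of $D_\HM$. If $\HM$ has finite codimension, then $\ker(S_z-\alpha)=0$ for all but finitely many $\alpha$, so (iv) and (iii) hold. If $P_{\HM_n}\to P_\HM$ strongly, then the corresponding operators $X_\lambda$, extended by zero, converge strongly. Hence for an approximable $\HM$,
$$\kappa_\HM(\lambda)=\lim\kappa_{\HM_n}(\lambda)\le\limsup D_{\HM_n}(\lambda)\le D_\HM(\lambda).\qedhere$$
\end{proof}

\section{Approximation}
In this section we prove that (iii) implies (i). In Subsection 3.4 the inequality (iii) is used to approximate $\HM$ by finite codimensional submodules that carry a new norm, defined one slice $w=\zeta$ at a time. Subsections 3.1--3.3 show how to imitate such a norm with the ordinary one by adding zeros near the boundary.

We call a function \emph{regular} if it is holomorphic near the closed disk or the closed bidisk on which it is considered.

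\subsection{Weighted norms}
\begin{lemma}\label{fin}
(a) If $m$ is a regular row with no zero on the topological boundary of $\D^2$, then $\HI_m=mH^2(\D^2,E)$ is a submodule of finite codimension. It contains $b(w)H^2(\D^2)$ for some finite Blaschke product $b$.\\
(b) If $\HI$ is a submodule of finite codimension, then $P_\HI$ is a norm limit of projections $P_{\HI(Z)}$ with $Z$ finite.\\
(c) If in addition $p$ is a polynomial with no zero on $\T^2$, then $p\HI$ is an approximable submodule.
\end{lemma}
\begin{proof}
(a) Finitely many entries of $m$ have no common zero on the boundary, and hence only finitely many in $\D^2$. By the Nullstellensatz and Cartan's Theorem B, the ideal of regular functions that they generate contains polynomials $p(z)$ and $q(w)$ with all their zeros in $\D$. So $\HI_m$ contains the closed finite codimensional space $pH^2(\D^2)+qH^2(\D^2)$.

(b) The inclusion of $\HI^\perp$ into $H^2(\D^2)$ is
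$$x\mapsto\sum_{i,j}\langle x,S_z^iS_w^je\rangle z^iw^j,\qquad e=P_{\HI^\perp}1,$$
and the spectra of $S_z,S_w$ lie in $\D$. By the Motzkin--Taussky theorem \cite{MT}, $(S_z,S_w)$ is a limit of commuting pairs of diagonalizable matrices. The maps defined by the same formula for these pairs converge in norm to the inclusion, and their ranges are spanned by reproducing kernels.

(c) Let $\lambda^1,\lambda^2,\dots$ be a sequence in $\D^2$ that contains the common zeros of $\HI$ and a dense subset of the zero set of $p$. Let $\HN_j$ consist of the $g\in H^2(\D^2)$ whose germ at $\lambda^i$, for each $i\le j$, lies in the ideal generated by $p\HI$ and the $j$th power of the maximal ideal. These submodules decrease, have finite codimension and contain $p\HI$. Let $g\in\bigcap\HN_j$. By Krull's theorem, at every $\lambda^i$ the germ of $g/p$ lies in the ideal generated by $\HI$. So $g/p$ has no poles in $\D^2$. It belongs to $H^2(\D^2)$ because $p$ is bounded below near $\T^2$. It belongs to $\HI$ because $\HI$ is defined by local conditions at its zeros (\cite{AC}). Hence $p\HI=\bigcap\HN_j$.
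\end{proof}

Let $\HL$ be the closure, in the weak operator topology, of the set of projections onto submodules of finite codimension. It is a compact metrizable set of positive contractions. A submodule $\HM$ is approximable if and only if $P_\HM\in\HL$. For a positive contraction $T$ put
$$q_T(f)=\sup_y\big(2\re\langle f,y\rangle-\langle Ty,y\rangle\big).$$
If $T=\iota\iota^*$ for an injective operator $\iota$ from a Hilbert space into $H^2(\D^2)$, then $q_T(\iota g)=\|g\|^2$. Also
\begin{equation}\label{lsc}
q_T(f)\le\liminf q_{T_n}(f_n)\quad\text{if }T_n\to T\text{ and }f_n\to f\text{ weakly}.
\end{equation}

The use of high frequencies in the next proof goes back to Rudin \cite{Ru}.

\begin{lemma}\label{weight}
Let $\HI$ be a submodule of finite codimension, let $\Delta\not\equiv0$ be regular, and let $\omega$ be continuous with $\omega>|\Delta|^2$ on $\T^2$. Give $\HI$ the norm of $L^2(\omega)$, and let $\iota g=\Delta g$. Then $\iota\iota^*\in\HL$.
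\end{lemma}
\begin{proof}
Put $s=\Delta/\sqrt\omega$. For $t\in\T$ the function
$$\sqrt\omega\,\frac{s+t}{1+\bar st}=\Delta+\sum_{l\ge1}s_l(z,w)t^l$$
has modulus $\sqrt\omega$ on $\T^2$. The $s_l$ are continuous and the series converges uniformly. Truncate it, approximate $\Delta$ by a polynomial and the $s_l$ by trigonometric polynomials, and substitute $t=(zw)^N$ with $N$ large. This produces polynomials $p_n$ such that $|p_n|^2\to\omega$ uniformly on $\T^2$ and $p_n\to\Delta$ pointwise in $\D^2$.

The reproducing kernel of $p_n\HI$ is $p_n(\lambda)\overline{p_n(\lambda')}$ times the kernel of $\HI$ in the norm of $L^2(|p_n|^2)$. So it converges pointwise to the kernel of $\iota\iota^*$. Now apply Lemma \ref{fin}(c).
\end{proof}

\subsection{A single slice}
Here we work on a bidisk with variables $z$ and $t$. For a submodule $\HI$ and a continuous weight $\omega>0$ on $\T^2$, put
$$\|f\|_{\HI,\omega}^2=\inf\Big\{\int_{\T^2}|G|^2\omega:\ G\in\HI,\ G(z,0)=f(z)\Big\},\qquad f\in H^2(\D).$$
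The submodule in the next lemma is generated by the maximal minors of a matrix, as in the Hilbert--Burch theorem. The important point is that the constants depend only on the length of the row. We write $e_0,\dots,e_k$ for the standard basis of $\C^{k+1}$.

\begin{lemma}\label{minors}
Let $\nu=(\nu_0,\dots,\nu_k)$, $k\ge1$, be a regular row with no zero on $\overline\D$ and with $\|\nu\|\le1$. There are a submodule $\HI$ of finite codimension, a continuous weight $\omega\ge1$, and a function $\Lambda:\T\to[0,4^k+1]$ such that
$$\|\nu d\|_\nu\le\|\nu d\|_{\HI,\omega}\le\Big(\int_\T\Lambda|d_0|^2\Big)^{1/2}+(4^k+1)^{1/2}\|d'\|_2$$
for all $d=(d_0,d')\in H^2(\D,\C\oplus\C^k)$. For fixed $k$, the choices can be made so that $\Lambda\to1$ in measure as $|\nu_0(0)|\to1$.
\end{lemma}
\begin{proof}
The regular functions on $\overline\D$ form a principal ideal domain. So $\nu$ is the row of signed maximal minors of a regular $(k+1)\times k$ matrix. By spectral factorization of this matrix,
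$$\nu d=\chi\det[d\,|\,\Psi],$$
where $\Psi$ is a regular inner $(k+1)\times k$ matrix, and $\chi$ is regular and zero free with $|\chi|=\|\nu\|\le1$ on $\T$. Let $U$ consist of the last $k$ rows of $\Psi$. After multiplying $\Psi$ on the right by a constant unitary we may assume that $U(0)\ge0$. Then $\det U(0)\ge|\nu_0(0)|$. Consider the isometries $L_0=[e_1|\cdots|e_k]$ and $L_1=[e_0|\cdots|e_{k-1}]$. We have
\begin{equation}\label{near}
\int_\T\|\Psi-L_0\|_2^2=2\tr(I-U(0))\to0\quad\text{as }|\nu_0(0)|\to1.
\end{equation}

For almost every isometry $L:\C^k\to\C^{k+1}$, the equation $\Psi(z)x=\tau Lx$ has no solution with $z,\tau\in\T$ and $x\ne0$. Indeed, $(z,\tau,\C x)$ depends on $2k$ real parameters, and prescribing $Lx$ imposes $2k+1$ real conditions. Fix such an $L$, as close to $L_1$ as we please, and a unit vector $u\perp\ran L$. Put $A=L^*\Psi$ and $A'=u^*\Psi$. On $\T$ we have $A^*A+A'^*A'=I$, and $A$ has no unimodular eigenvalue. By the maximum principle $A^l\to0$ uniformly on $\overline\D$.

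Define a row $m$ and a weight $\omega$ by
$$m(z,t)c=\chi(z)\det[c\,|\,\Psi(z)-tL],\qquad\omega=\max\{1,|\chi\det(t-A)|^{-2}\}.$$
The matrix $\Psi(z)-tL$ is injective when $|z|=1$ and $|t|<1$. It is also injective when $|t|=1$, since $A(z)-t$ is then invertible. So $\HI=\HI_m$ has finite codimension by Lemma \ref{fin}(a).

Let $c=\sum c_j(z)t^j$ be a polynomial with values in $\C^{k+1}$, and let $G=mc$. Taking a Schur complement, we get on $\T^2$
$$|G|=|\chi\det(t-A)|\,|\gamma|,\qquad\gamma=u^*c+A'(t-A)^{-1}L^*c.$$
Put $\tilde c=c_0+\Psi\sum_{j\ge1}A^{j-1}L^*c_j$. Then $\nu\tilde c=\nu c_0=G(\cdot,0)$. Expand $\gamma$ in powers of $t$. The constant term is $u^*\tilde c$, and the coefficient of $t^{-l-1}$ is $A'A^lL^*\tilde c$ for $l\ge0$. Since $\sum_l|A'A^lx|^2=|x|^2$ on $\T$, we obtain
\begin{equation}\label{obs}
\int_\T|\gamma(z,t)|^2\,dt\ge|\tilde c(z)|^2,\qquad z\in\T,
\end{equation}
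with equality if $c$ does not depend on $t$. Hence $\|G(\cdot,0)\|_\nu^2\le\int|G|^2\omega$. By density this holds for all $G\in\HI$, which proves the first inequality.

For the second we extend $\nu d$ by $G=md$. For $z\in\T$ and $x\in\C^{k+1}$, the integral $\int|m(z,t)x|^2\omega\,dt$ is at most
$$Q(\Psi(z),L;x):=\int_\T|\det[x\,|\,\Psi(z)-tL]|^2\max\{1,|\det(t-L^*\Psi(z))|^{-2}\}\,dt.$$
Hadamard's inequality and the case of equality in (\ref{obs}) give $Q\le(4^k+1)|x|^2$. So the second inequality holds with $\Lambda(z)=Q(\Psi(z),L;e_0)$.

Finally, $L_1^*L_0$ is nilpotent and $\det[e_0\,|\,L_0-tL_1]=1$. Thus $Q(\cdot,\cdot\,;e_0)$ is continuous at $(L_0,L_1)$ and equals $1$ there. The last assertion follows from (\ref{near}).
\end{proof}

Now let $\nu$ be a regular row with no zero on $\overline\D$, of finite or infinite length. There is a regular $y$ with $\nu y=1$, so $\|\cdot\|_\nu$ is an equivalent norm on $H^2(\D)$. Consider pairs $(Z,\omega)$, where $Z\subset\D\times(\D\setminus\{0\})$ is finite and $\omega$ is continuous on $\T^2$. We say that $(Z,\omega)$ is \emph{admissible} for $\nu$ if $\omega(z,t)\|\nu(z)\|^2>1$ on $\T^2$ and, for some $\tau>1$,
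$$\|f\|_{\HI(Z),\omega}\ge\tau\|f\|_\nu,\qquad f\in H^2(\D).$$
Admissibility survives small uniform perturbations of $\nu$. Define
$$\cost(\nu;f_1,\dots,f_k)=\inf_{(Z,\omega)\text{ admissible}}\ \sum_j\|f_j\|_{\HI(Z),\omega}^2,$$
$$\eta(\nu)=\|\nu(0)\|^2\exp\Big(-\int_\T\log\|\nu\|^2\Big)\le1.$$

\begin{prop}\label{local}
Fix $k$. All rows below are regular with no zero on $\overline\D$, and all $f_j$, $f_{jn}$ are regular.\\
(a) $\cost(\nu;f_1,\dots,f_k)\le C_k\sum_j\|f_j\|_\nu^2$, where $C_k$ depends only on $k$.\\
(b) Let $\nu^n$ be rows with $\eta(\nu^n)\to1$, and let $\Delta_n$ be functions with $|\Delta_n|\|\nu^n\|\le1$ on $\T$. Suppose that $\Delta_nf_{jn}\to h_j$ in $L^2(\T)$ and $\|f_{jn}\|_{\nu^n}\to\|h_j\|_2$ for each $j$. Then
$$\limsup\cost(\nu^n;f_{1n},\dots,f_{kn})\le\sum_j\|h_j\|_2^2.$$
\end{prop}
\begin{proof}
Dividing $\nu$ and the $f_j$ by the outer function with modulus $\|\nu\|$ does not change the cost. So assume that $\|\nu\|=1$ on $\T$. Then $\eta(\nu)=\|\nu(0)\|^2$.

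Let $\varepsilon>0$. There are regular $c_j$ with $\nu c_j=f_j$ and $\|c_j\|_2\le\|f_j\|_\nu+\varepsilon$. To find them, take a polynomial $c$ close to the minimizer and use $c+y(f_j-\nu c)$. Let $c_{k+1}$ be a nonzero multiple of $y$ with $\|c_{k+1}\|_2\le\varepsilon$. Put $\xi=\nu(0)^*/\|\nu(0)\|$, and write
$$c_j=c_{j0}\xi+c_j',\qquad c_j'(z)\perp\xi.$$
Let $\chi$ be the regular outer function with $|\chi|^2=\varepsilon^2+\sum_{j\le k+1}|c_j'|^2$ on $\T$. The matrix $\Gamma=[\xi\,|\,c_1'/\chi\,|\cdots|\,c_{k+1}'/\chi]$ is contractive, and $\Gamma(c_{j0}e_0+\chi e_j)=c_j$.

The row $\nu\Gamma$ has no zero on $\overline\D$, since $\nu c_{k+1}$ is a nonzero constant. Its first entry equals $\eta(\nu)^{1/2}$ at the origin, and $\|\cdot\|_\nu\le\|\cdot\|_{\nu\Gamma}$. Lemma \ref{minors}, applied to $\nu\Gamma$, gives $\HI$, $\omega\geq1$ and $\Lambda$ with $\|\cdot\|_\nu\le\|\cdot\|_{\HI,\omega}$ and
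\begin{equation}\label{est}
\|f_j\|_{\HI,\omega}\le\Big(\int_\T\Lambda|c_{j0}|^2\Big)^{1/2}+(4^{k+1}+1)^{1/2}\|\chi\|_2.
\end{equation}

The map $G\mapsto G(\cdot,0)$ sends $\HI$ onto $H^2(\D)$. If $P_{\HI(Z)}$ is close to $P_\HI$ in norm, the same is true of $\HI(Z)$. Then $Z$ misses $\{t=0\}$, and the quotient of the norms $\|\cdot\|_{\HI(Z),\omega}$ and $\|\cdot\|_{\HI,\omega}$ is uniformly close to $1$. By Lemma \ref{fin}(b), we can therefore replace $(\HI,\omega)$ by an admissible pair $(Z,(1+\varepsilon')\omega)$ with an arbitrarily small change in (\ref{est}). Letting $\varepsilon\to0$ proves (a).

For (b), let $\varepsilon\to0$ as $n\to\infty$, and omit the index $n$. On $\T$ we have $|c_j|\ge|f_j|\ge|\Delta f_j|$, and the $L^2$ norms of both ends tend to $\|h_j\|_2$. Hence $|c_j|^2\to|h_j|^2$ in $L^1$ and $\|f_j\|_2\to\|h_j\|_2$. In particular the $|c_j|^2$ are uniformly integrable. Also $\|\nu-\xi^*\|\le2$ and
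$$\int_\T\|\nu-\xi^*\|^2=2-2\|\nu(0)\|\to0.$$
So $f_j-c_{j0}=(\nu-\xi^*)c_j\to0$ in $L^2$. It follows that $\|c_{j0}\|_2\to\|h_j\|_2$, that $\|c_j'\|_2\to0$, and that $\|\chi\|_2\to0$. Since $\Lambda$ is bounded and tends to $1$ in measure, the right side of (\ref{est}) tends to $\|h_j\|_2$.
\end{proof}

\subsection{Gluing the slices}
A \emph{model} is a pair $(m,\Delta)$, where $m$ is a regular row with no zero on the topological boundary of $\D^2$, and $\Delta\not\equiv0$ is a regular function with $|\Delta|\|m\|\le1$ on $\T^2$. We give $\HI_m$ the equivalent norm
$$\|g\|_*^2=\int_\T\|g(\cdot,\zeta)\|_{m(\cdot,\zeta)}^2\,d\zeta.$$
The map $\iota g=\Delta g$ is a contraction from this space into $H^2(\D^2)$. We write $T_{m,\Delta}=\iota\iota^*$. The proof below uses two-scale limits, as in homogenization theory (\cite{Al}).

\begin{prop}\label{glue}
Let $(m,\Delta)$ be a model, let $g_1,\dots,g_k\in\HI_m$ be regular, and put
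$$c(\zeta)=\cost\big(m(\cdot,\zeta);g_1(\cdot,\zeta),\dots,g_k(\cdot,\zeta)\big),\qquad\zeta\in\T.$$
For every $\varepsilon>0$ there is $T\in\HL$ such that
$$T\le T_{m,\Delta},\qquad\sum_jq_T(\Delta g_j)\le\int_\T c+\varepsilon.$$
\end{prop}
\begin{proof}
The function $c$ is bounded and upper semicontinuous. So it has a strict continuous majorant whose integral is less than $\int c+\varepsilon$. By compactness, there are a partition of $\T$ into finitely many arcs $\Omega_i$ and pairs $(Z_i,\omega_i)$ such that $(Z_i,\omega_i)$ is admissible for $m(\cdot,\zeta)$ whenever $\zeta\in\overline{\Omega_i}$, and
$$\sum_i\int_{\Omega_i}\sum_j\|g_j(\cdot,\zeta)\|^2_{\HI(Z_i),\omega_i}\,d\zeta<\int_\T c+\varepsilon.$$
For $\zeta\in\Omega_i$, let $G_j(\cdot,\zeta,\cdot)\in\HI(Z_i)$ be the extension of $g_j(\cdot,\zeta)$ of least norm in $L^2(\omega_i)$. By raising the weights near the ends of the arcs, we find a continuous $\omega$ on $\T^3$ such that $\omega(z,\zeta,t)\ge\omega_i(z,t)$ for $\zeta\in\Omega_i$, and
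\begin{equation}\label{budget}
\sum_j\int_{\T^3}|G_j|^2\omega<\int_\T c+\varepsilon.
\end{equation}
Note that $\omega>\|m\|^{-2}\ge|\Delta|^2$. Put
$$Z^N=\bigcup_i\{(z,w):(z,w^N)\in Z_i,\ w/|w|\in\Omega_i\},$$
$$\HI^N=\HI_m\cap\HI(Z^N),\qquad\omega^N(z,w)=\omega(z,w,w^N).$$
Let $T_N\in\HL$ be the operator given by Lemma \ref{weight} for $(\HI^N,\Delta,\omega^N)$. Pass to a subsequence along which $T_N\to T\in\HL$. We will use the fact that $\int_{\T^2}\phi(z,w,w^N)\to\int_{\T^3}\phi$ for continuous $\phi$.

\emph{The upper bound.} Fix $y\in H^2(\D^2)$. Then $T_Ny=\Delta f_N$, where $f_N\in\HI^N$ and $\int|f_N|^2\omega^N=\langle T_Ny,y\rangle$. Along a further subsequence, $\bar w^{lN}f_N$ converges weakly in $L^2(\T^2)$ to some $F_l$, for each $l\in\mathbb Z$. We have $F_l=0$ for $l<0$, $F_0\in\HI_m$, and $\Delta F_0=Ty$. Let $F=\sum F_lt^l$. For every trigonometric polynomial $\phi$ on $\T^3$,
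$$|\langle F,\phi\rangle|^2=\lim\Big|\int_{\T^2}f_N\overline{\phi(z,w,w^N)}\Big|^2\le\langle Ty,y\rangle\int_{\T^3}|\phi|^2/\omega.$$
So $\int|F|^2\omega\le\langle Ty,y\rangle$. For almost every $\zeta$, the function $F(\cdot,\zeta,\cdot)$ is in $H^2(\D^2)$ and extends $F_0(\cdot,\zeta)$.

Let $(z_0,t_0)\in Z_i$, and let $\phi(w)$ be a Laurent polynomial. For large $N$,
$$\frac1N\sum_{w^N=t_0}\phi(w)f_N(z_0,w)=\sum_{l\ge0}t_0^l\int_\T\phi(\zeta)f_N(z_0,\zeta)\bar\zeta^{lN}d\zeta\longrightarrow\int_\T\phi(\zeta)F(z_0,\zeta,t_0)\,d\zeta.$$
The terms on the left with $w/|w|\in\Omega_i$ vanish, and
$$\frac1N\sum_{w^N=t_0}|f_N(z_0,w)|^2\le\frac{\|f_N(z_0,\cdot)\|_2^2}{1-|t_0|^2}.$$
So the limit is at most a constant times $\sup_{\T\setminus\Omega_i}|\phi|$ in modulus. Hence $F(z_0,\zeta,t_0)=0$ for almost every $\zeta\in\Omega_i$. Admissibility now gives $\|F_0\|_*^2\le\int|F|^2\omega\le\langle Ty,y\rangle$. Therefore
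$$2\langle Ty,y\rangle-\langle T_{m,\Delta}y,y\rangle\le q_{T_{m,\Delta}}(Ty)=\|F_0\|_*^2\le\langle Ty,y\rangle,$$
and $T\le T_{m,\Delta}$.

\emph{The extensions.} Fix $j$, and write $g=g_j$ and $G=G_j$. Let $b$ be the Blaschke product of Lemma \ref{fin}(a). Given $\varepsilon'\in(0,1)$, choose a finite sum
$$G'=g+b(w)\sum_{l\ge1}p_l(z,w)t^l,\qquad\|G'-G\|_{L^2(\T^3)}<\varepsilon',$$
where each $p_l$ is a polynomial in $z,w,w^{-1}$. For large $N$, the function $g_N'=G'(z,w,w^N)$ belongs to $\HI_m$. Also $g_N'\to g$ weakly, and $\int|g_N'|^2\omega^N\to\int|G'|^2\omega$. Since $G(z_0,\zeta,t_0)=0$ for $\zeta\in\Omega_i$ and $(z_0,t_0)\in Z_i$,
$$\frac1N\sum_{Z^N}|g_N'|^2\longrightarrow\sum_i\sum_{(z_0,t_0)\in Z_i}\int_{\Omega_i}|G'(z_0,\zeta,t_0)|^2\,d\zeta\le C\varepsilon'^2.$$
Here and below $C$ is independent of $N$ and $\varepsilon'$.

For $x=(z_0,t_0)\in\bigcup Z_i$, let $\ell_x$ be a fixed polynomial that equals $1$ at $x$ and $0$ at the other points of $\bigcup Z_i$. Let $v_x(w)$ be the polynomial of degree less than $N$ whose value at a root of $w^N=t_0$ is $g_N'(z_0,w)/b(w)$ if $(z_0,w)\in Z^N$, and is $0$ otherwise. Then
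$$\|v_x\|_2^2\le|t_0|^{-2}\frac1N\sum_{w^N=t_0}|v_x(w)|^2,$$
and $|b|\ge1/2$ at these roots for large $N$. Thus $u_N=\sum_x\ell_x(z,w^N)v_x(w)$ satisfies $\limsup\|u_N\|_2\le C\varepsilon'$, and $g_N'-bu_N\in\HI^N$. If $u$ is a weak cluster point of the $u_N$, then (\ref{lsc}) gives
$$q_T(\Delta(g-bu))\le\int|G|^2\omega+C\varepsilon',\qquad\|u\|_2\le C\varepsilon'.$$
Letting $\varepsilon'\to0$ and using (\ref{lsc}) again, we get $q_T(\Delta g)\le\int|G|^2\omega$. The conclusion follows from (\ref{budget}).
\end{proof}

\subsection{Finite rank perturbations}
In this subsection $\HM$ satisfies $\kappa_\HM\le D_\HM$. After an automorphism we may assume that $\kappa_\HM(0,0)>0$. Let $F=W(0)$. By (\ref{fringe}), $F$ is bounded below and $I-F^*F\in\mathcal S_1$. Write $F=J|F|$, where $J$ is an isometry, and put $K(z)=W(z)-J$. Almost everywhere on $\T$,
\begin{equation}\label{KK}
J^*K+K^*J=-K^*K.
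\end{equation}
Hence $\int K^*K=2(I-|F|)$, and $K\in H^2(\D,\mathcal S_2)$. Moreover,
$$J^*K(z)=-\frac12\int_\T\frac{\zeta+z}{\zeta-z}K(\zeta)^*K(\zeta)\,d\zeta.$$
For almost every $\zeta\in\T$, the isometry $\Theta(\zeta)$ identifies $W(\zeta)$ with the shift on a nonzero invariant subspace of $H^2(\D)$. So $W(\zeta)$ has index $-1$, and so does its compact perturbation $J$. Let $v$ be a unit vector spanning $\ker J^*$. Since $K=JJ^*K+vv^*K$, the function $K$ is holomorphic in $\D$ with values in $\mathcal S_1$.

\begin{lemma}\label{rat}
There are rational functions $K_n$, each acting between two fixed finite dimensional subspaces of $E$, with the following properties. The function $W_n=J+K_n$ is inner, $W_n(z)$ is injective for every $z\in\overline\D$, and $K_n\to K$ both in $H^2(\D,\mathcal S_2)$ and locally uniformly in the norm of $\mathcal S_1$.
\end{lemma}
\begin{proof}
Let $P_n\uparrow I$ be projections of finite rank $l_n$, and let $P_n'=JP_nJ^*+vv^*$. Then $P_n'W P_n$ is a contractive $(l_n+1)\times l_n$ matrix function. By Carath\'eodory's theorem for matrices (\cite{ABJK}, applied after adding a zero column), there is a rational inner function $U_n$ of the same size within $1/n$ of it, in trace norm, on $|z|\le1-1/n$.

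The noninjective matrices of this size form a variety of complex codimension two. So for almost every small constant matrix $C$, the matrix $U_n(z)-C$ is injective for all $z\in\overline\D$. Replacing $U_n$ by the inner function
$$(I-CC^*)^{-1/2}(U_n-C)(I-C^*U_n)^{-1}(I-C^*C)^{1/2},$$
we may assume that $U_n(z)$ is injective on $\overline\D$.

Put $W_n=U_nP_n+J(I-P_n)$. Then $K_n-P_n'KP_n\to0$, so $K_n\to K$ locally uniformly in $\mathcal S_1$. The identity (\ref{KK}) also holds for $K_n$, and therefore
$$\|K_n\|^2_{H^2(\mathcal S_2)}=-2\re\tr J^*K_n(0)\to\|K\|^2_{H^2(\mathcal S_2)}.$$
This gives convergence in $H^2(\D,\mathcal S_2)$.
\end{proof}

For $e\in E$ and an operator $\Phi$ on $E$, let $[e|\Phi]$ be the operator $(s,x)\mapsto se+\Phi x$ from $\C\oplus E$ to $E$. The operator $[v|J-w]$ is invertible for $w\in\D$. For $H\in\mathcal S_1$ define
$$\mu(H,w)e=\det\big([v|J-w]^{-1}[e|J+H-w]\big),$$
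$$\delta(H,w)=\det\big((I-\bar wJ)^{-1}(I-\bar w(J+H))\big).$$
Then $\mu(H,w)$ is a linear functional on $E$ that depends holomorphically on $(H,w)$. It annihilates $\ran(J+H-w)$. As $J+H-w$ has index $-1$, the functional is nonzero exactly when $J+H-w$ is injective, and its kernel is then equal to this range.

\begin{lemma}\label{det}
If $V=J+H$ is a contraction, then $\delta(H,w)\ne0$ and
$$(1-|w|^2)\|\mu(H,w)\|^2=|\delta(H,w)|^2\det\varphi_w(V)^*\varphi_w(V).$$
\end{lemma}
\begin{proof}
The operator defining $\delta$ is invertible. If $V-w$ is not injective, both sides vanish. Otherwise let $e$ and $e'$ be unit vectors orthogonal to $\ran(V-w)$ and $\ran(J-w)$, respectively. We have $\mu(0,w)=v^*(I-wJ^*)^{-1}$, whose norm is $(1-|w|^2)^{-1/2}$. Hence
$$(1-|w|^2)^{1/2}\|\mu(H,w)\|=\frac{|\mu(H,w)e|}{|\mu(0,w)e'|}=\big|\det\big([e|V-w][e'|J-w]^{-1}\big)\big|.$$
Now $[e|V-w]=[e|\varphi_w(V)](1\oplus(I-\bar wV))$, and similarly for $J$. The operator $[e'|\varphi_w(J)]$ is unitary, and $[e|\varphi_w(V)]^*[e|\varphi_w(V)]=1\oplus\varphi_w(V)^*\varphi_w(V)$. The formula follows.
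\end{proof}

On the dense open set where $\mu(K(z),w)\ne0$, (\ref{row}) shows that $a=\Delta\,\mu(K(z),w)$ for a holomorphic scalar function $\Delta$. By Lemma \ref{det}, $|\Delta\delta|^2=\kappa_\HM/D_\HM\le1$ there. Since $\delta$ is continuous and zero free, $\Delta$ is locally bounded and extends holomorphically to $\D^2$. Thus
\begin{equation}\label{Delta}
a(z,w)=\Delta(z,w)\mu(K(z),w),\qquad|\Delta(z,w)\delta(K(z),w)|\le1\quad\text{on }\D^2.
\end{equation}
This is the step that needs the inequality at every point. We now transfer (\ref{Delta}) to $K_n$. On $\T$ we only have convergence in $\mathcal S_2$, so $\delta$ must be regularized.

\begin{lemma}\label{reg}
Let $0<r<1$. There are functions $\Delta_n$, holomorphic near $\overline\D\times r\overline\D$, such that $\Delta_n\to\Delta$ pointwise on $\D\times r\D$ and
$$|\Delta_n(z,w)\delta(K_n(z),w)|\le1\qquad(|z|=1,\ |w|\le r).$$
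\end{lemma}
\begin{proof}
Let $|w|\le r$ and $Y=\bar w(I-\bar wJ)^{-1}$, so that $\delta(H,w)=\det(I-YH)$. The function $\sigma(H,w)=\tr((YJ)^*J^*H)$ is holomorphic in $(H,w)$. Put $\psi=\log|\delta|-\re\sigma$ and $\Pi(H)=J^*H+H^*J$. Using $H=JJ^*H+vv^*H$ and $\det_2(I-YH)=\det(I-YH)e^{\tr YH}$, we find
$$\psi(H,w)=\log|{\det}_2(I-YH)|-\re\langle HYv,v\rangle-\re\tr(YJ\,\Pi(H)).$$
On the convex set where $J+H$ is a contraction, $\|(I-YH)^{-1}\|\le(1+r)/(1-r)$. The derivative of $\log\det_2(I-YH)$ in a direction $\dot H$ is $-\tr((I-YH)^{-1}YHY\dot H)$. So for $H$ and $H'$ in this set, $|\psi(H,w)-\psi(H',w)|$ is at most
$$\varepsilon(H,H'):=C_r\Big((1+\|H\|_2+\|H'\|_2)\|H-H'\|_2+\|\Pi(H)-\Pi(H')\|_1\Big).$$

Take $\rho_n\uparrow1$, and let $\varepsilon_n(\zeta)=\varepsilon(K_n(\zeta),K(\rho_n\zeta))$, a continuous function on $\T$. Both $K_n$ and $K(\rho_n\cdot)$ tend to $K$ in $L^2(\T,\mathcal S_2)$. By (\ref{KK}), $\Pi(K_n)=-K_n^*K_n$ on $\T$, and $\Pi(K(\rho_n\cdot))$ is a Poisson integral of $-K^*K$. Both tend to $-K^*K$ in $L^1(\T,\mathcal S_1)$. Hence $\int\varepsilon_n\to0$. Choose polynomials $p_n(z)$ with $\re p_n\ge\varepsilon_n$ on $\T$ and $p_n(0)\to0$. Then $p_n\to0$ pointwise in $\D$. Put
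$$\Delta_n(z,w)=\Delta(\rho_nz,w)\exp\big(\sigma(K(\rho_nz),w)-\sigma(K_n(z),w)-p_n(z)\big).$$
Then $\Delta_n\to\Delta$. For $|z|=1$, (\ref{Delta}) gives
$$\log|\Delta_n(z,w)\delta(K_n(z),w)|\le\psi(K_n(z),w)-\psi(K(\rho_nz),w)-\re p_n(z)\le0.\qedhere$$
\end{proof}

\begin{prop}\label{models}
There is a sequence of models $(m_n,\Delta_n)$ such that\\
(a) $T_{m_n,\Delta_n}\to P_\HM$ weakly;\\
(b) $\int_\T\eta(m_n(\cdot,\zeta))\,d\zeta\to1$;\\
(c) the reproducing kernel functions of $(\HI_{m_n},\|\cdot\|_*)$ are regular.
\end{prop}
\begin{proof}
Write $\mu_n(z,w)=\mu(K_n(z),w)$. This row has no zero on $\T\times\D$, because $W_n$ is inner. It has no zero on $\overline\D\times\{0\}$, by Lemma \ref{rat}. So the projection of its zero set in $\D^2$ to the $w$-disk is a proper map whose image omits $0$. By Remmert's theorem the image is discrete. Thus, for all $r\in(0,1)$ outside a countable set, no $\mu_n$ vanishes on $\overline\D\times r\T$. Fix such an $r$, and put
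$$m_{n,r}(z,w)=(1-r^2)^{1/2}\mu_n(z,rw),\qquad\Delta_{n,r}(z,w)=\Delta_n(z,rw),$$
with $\Delta_n$ from Lemma \ref{reg}. By Lemma \ref{det}, $\|m_{n,r}\|=|\delta(K_n(z),rw)|$ on $\T^2$. So this pair is a model.

We compute its kernel. Let $V$ be multiplication by $W_n$ on $H^2(\D,E)$, and let $\mathcal E=\ker V^*$. The reproducing kernel of $\mathcal E$ is $(I-W_n(z)W_n(z')^*)/(1-z\bar z')$. Define $\Theta_n(w):\mathcal E\to H^2(\D)$ by $\Theta_n(w)e=\mu_n(\cdot,w)e$. Since $\mu_nW_n=w\mu_n$, the operator $\Theta_n(w)\Theta_n(w')^*$ has the kernel
\begin{equation}\label{ker}
\frac{(1-w\bar w')\mu_n(z,w)\mu_n(z',w')^*}{1-z\bar z'}.
\end{equation}
The operator $\pi(w)=P_{\mathcal E}(I-wV^*)^{-1}$ is the projection onto $\mathcal E$ along $\ran(V-w)$. Hence $\mu_n(\cdot,w)c=\Theta_n(w)\pi(w)c$ for $c\in H^2(\D,E)$. So $f\mapsto\Theta_n(rw)f(w)$ maps $H^2(\D,\mathcal E)$ onto $\HI_{m_{n,r}}$.

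For $|w|=r$, the operators $W_n(z)-w$, $z\in\overline\D$, are uniformly bounded below and have ranges $\ker\mu_n(z,w)$. Thus $\Theta_n(w)e=0$ implies $e\in\ran(V-w)$, and so $e=0$. By (\ref{ker}), $\Theta_n(r\zeta)$ is therefore an isometry from $\mathcal E$ onto $H^2(\D)$ with the norm $\|\cdot\|_{m_{n,r}(\cdot,\zeta)}$. It follows that the above map is unitary onto $(\HI_{m_{n,r}},\|\cdot\|_*)$. The kernel of this space is
$$\frac{(1-r^2w\bar w')\mu_n(z,rw)\mu_n(z',rw')^*}{(1-z\bar z')(1-w\bar w')},$$
which gives (c). By (\ref{Delta}), the kernel of $T_{m_{n,r},\Delta_{n,r}}$ converges pointwise, as $n\to\infty$, to
$$\frac{1-r^2w\bar w'}{1-w\bar w'}\cdot\frac{a(z,rw)a(z',rw')^*}{1-z\bar z'}.$$
As $r\to1$, this tends to the kernel of $\HM$.

The function $\delta(K_n(\cdot),r\zeta)$ is regular and zero free. So Lemma \ref{det} shows that
$$\eta(m_{n,r}(\cdot,\zeta))=\det\varphi_{r\zeta}(W_n(0))^*\varphi_{r\zeta}(W_n(0))\longrightarrow D_\HM(0,r\zeta)\qquad(n\to\infty).$$
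Put $N=(I-F^*F)^{1/2}\in\mathcal S_2$. Since $1-\det A\le\tr(I-A)$,
$$\int_\T(1-D_\HM(0,r\zeta))\,d\zeta\le(1-r^2)\int_\T\|N(I-r\bar\zeta F)^{-1}\|_2^2\,d\zeta=(1-r^2)\sum_{l\ge0}r^{2l}\|F^{*l}N\|_2^2.$$
This tends to $0$ as $r\to1$, because $F^{*l}=R_w^{*l}|E\to0$ strongly. A diagonal sequence satisfies (a) and (b).
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{nec} and Lemma \ref{fin}(b), it remains to show that (iii) implies (i). Take the models of Proposition \ref{models}, and write $T_n=T_{m_n,\Delta_n}$. Let $\lambda^1,\lambda^2,\dots$ be dense in $\D^2$, and fix $k$. For $j\le k$ put $h_j=P_\HM k_{\lambda^j}$. We have $T_nk_{\lambda^j}=\Delta_ng_{jn}$, where $g_{jn}\in\HI_{m_n}$ is a multiple of a kernel function and hence is regular. Moreover, $\Delta_ng_{jn}\to h_j$ weakly and
$$\|\Delta_ng_{jn}\|_2^2\le\|g_{jn}\|_*^2=\langle T_nk_{\lambda^j},k_{\lambda^j}\rangle\to\|h_j\|_2^2.$$
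So $\Delta_ng_{jn}\to h_j$ in norm. The inequality $\|\Delta_ng_{jn}(\cdot,\zeta)\|_2\le\|g_{jn}(\cdot,\zeta)\|_{m_n(\cdot,\zeta)}$ holds on each slice. Therefore
$$\|g_{jn}(\cdot,\zeta)\|^2_{m_n(\cdot,\zeta)}\to\|h_j(\cdot,\zeta)\|_2^2\quad\text{in }L^1(\T).$$
After passing to a subsequence, the hypotheses of Proposition \ref{local}(b) hold on almost every slice. Let $c_n(\zeta)$ be the cost function of Proposition \ref{glue} for $g_{1n},\dots,g_{kn}$. By Proposition \ref{local}(a), the functions
$$C_k\sum_j\|g_{jn}(\cdot,\zeta)\|^2_{m_n(\cdot,\zeta)}-c_n(\zeta)$$
are nonnegative. Fatou's lemma and Proposition \ref{local}(b) now give $\limsup\int c_n\le\sum_j\|h_j\|_2^2$.

By Proposition \ref{glue} there are $T_n'\in\HL$ with $T_n'\le T_n$ and $\sum_jq_{T_n'}(\Delta_ng_{jn})\le\int c_n+1/n$. A weak cluster point $T\in\HL$ satisfies $T\le P_\HM$. By (\ref{lsc}), it also satisfies
$$\sum_j\big(2\|h_j\|_2^2-\langle Th_j,h_j\rangle\big)\le\sum_jq_T(h_j)\le\sum_j\|h_j\|_2^2.$$
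Since $0\le T\le I$, this forces $Th_j=h_j$ for $j\le k$. Let $k\to\infty$ and take one more cluster point. We obtain $T\in\HL$ with $0\le T\le P_\HM$ that fixes every $P_\HM k_{\lambda^j}$. These vectors span a dense subspace of $\HM$. Hence $P_\HM=T\in\HL$.
\end{proof}

\section{Hilbert-Schmidtness}
We begin with two direct consequences of Theorem \ref{main}.

\begin{corollary}\label{HS}
Every nonzero approximable submodule $\HM$ is Hilbert-Schmidt, and
$$\|C_\HM\|_2^2\le1+2\log\frac1{\|P_\HM1\|^2}.$$
\end{corollary}
\begin{proof}
We have $D_\HM(\lambda)\geq\kappa_\HM(\lambda)>0$ for some $\lambda$, and $\|X_{(0,0)}\|_2^2\le-\log D_\HM(0,0)$. Now use Theorem \ref{LYZ}.
\end{proof}

\begin{corollary}
The following submodules are approximable.\\
(a) Every singly generated submodule.\\
(b) Every nonzero submodule for which the eigenvalues of $S_z$ form a set with empty interior. This includes every submodule that contains a nonzero function of $z$ alone.
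\end{corollary}
\begin{proof}
(a) Let $\HM=[f]$ with $f\neq0$. Automorphisms preserve this class, so it suffices to check (iii) at the origin, and we may assume that $f(0,0)\ne0$. By \cite[Theorem 4.4]{LYZ},
$$D_\HM(0,0)=\frac{\exp\int_{\T^2}\log|f|^2}{\operatorname{dist}(f,z\HM+w\HM)^2}.$$
The numerator is at least $|f(0,0)|^2$. The closure of $z\HM+w\HM$ is $\{g\in\HM:g(0,0)=0\}$, so the denominator equals $|f(0,0)|^2/\kappa_\HM(0,0)$.

(b) Condition (iv) holds with $d_\alpha=1$, since $\HM_\alpha=0$ implies that $\alpha$ lies in a discrete set. If $\HM$ contains a nonzero $f(z)$, then $S_z$ is annihilated by the inner factor of $f$, and so it has only countably many eigenvalues.
\end{proof}

Part (a) applies in particular to the noncyclic outer functions of Rudin \cite{Ru}. The proper submodules that they generate have no zeros at all, but they are limits of submodules $\HI(Z_n)$.

\subsection{Submodules containing a polynomial}
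\begin{proof}[Proof of Theorem \ref{poly}]
The core operator is a unitary invariant, so one direction follows from Corollary \ref{HS}. Conversely, let $\HM$ be Hilbert-Schmidt, and let $p\in\HM$ be a nonzero polynomial with $\|p\|_\infty<1$. We may assume that $p$ has no factor $w-\tau$ with $|\tau|=1$, since such a factor is outer and can be divided out within $\HM$.

Let $\Omega$ be the set of $\alpha\in\D$ for which $p(\alpha,\cdot)$ has no zero on $\T$. Its complement in $\D$ is semialgebraic of dimension at most one. So $\Omega$ is open and dense, and it has finitely many components. Let $\alpha\in\Omega$. Since $\HM_\alpha\supseteq p(\alpha,\cdot)H^2(\D)$, the range of $S_z-\alpha$ is closed and has codimension at most $\deg p$. The operator $B_\alpha$ is annihilated by $p(\alpha,\cdot)$, and by Theorem \ref{LYZ} it is a weak contraction of class $C_0$. Hence it acts on a finite dimensional space. Thus $S_z-\alpha$ is Fredholm on $\Omega$. Its index is constant on each component, so there is an integer $j$ with $\dim\ker(S_z-\alpha)\le j$ on $\Omega$. In other words, $d_\alpha$ is a Blaschke product of degree at most $j$ whose zeros are zeros of $p(\alpha,\cdot)$.

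The function $-\log|p|$ is positive, integrable and lower semicontinuous on $\T^2$. By \cite[Theorem 2.4.2]{Ru}, there is a singular measure $\sigma\ge0$ such that the Poisson integral of $-\log|p|-\sigma$ is the real part of a holomorphic function $h$. Then $\theta=pe^h$ is inner and has the same zeros as $p$. The submodule $\theta^j\HM$ is unitarily equivalent to $\HM$. For $\alpha\in\Omega$, this equivalence preserves $\ker\Theta(\alpha)$, and therefore it preserves $d_\alpha$. Every function in $(\theta^j\HM)_\alpha$ vanishes to order at least $j$ at each zero of $p(\alpha,\cdot)$ in $\D$. So $\theta^j\HM$ satisfies condition (iv) of Theorem \ref{main}.
\end{proof}

\subsection{Submodules containing $z-\varphi(w)$}
Let $\varphi$ be a finite Blaschke product of degree $n\ge1$. The submodule $[z-\varphi(w)]$ consists of the functions that vanish on the curve $z=\varphi(w)$. On its orthogonal complement, $S_z$ is unitarily equivalent to the Bergman shift on $\C^n\otimes L^2_a(\D)$ (\cite{IY}). As in \cite{LIY}, a submodule $\HM\supseteq[z-\varphi(w)]$ determines an invariant subspace $\HN$ of this shift, and $\HM$ is finitely generated, or equivalently Hilbert-Schmidt, exactly when $\dim(\HN\ominus z\HN)<\infty$.

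\begin{corollary}
If $\HM\supsetneq[z-\varphi(w)]$, then $\HM$ is approximable if and only if $\dim(\HN\ominus z\HN)=n$.
\end{corollary}
\begin{proof}
By \cite[Lemmas 3.2 and 3.3]{LIY}, the operator $S_z-\alpha$ is semi-Fredholm of index $\dim(\HN\ominus z\HN)-n$ for every $\alpha\in\D$. The space $\HM_\alpha$ contains $(\alpha-\varphi)H^2(\D)$, and some function in $\HM$ does not vanish identically on the curve. Hence $\HM_\alpha=H^2(\D)$ for all but countably many $\alpha$. For these $\alpha$ we have $\theta_\alpha=1$, and $S_z-\alpha$ is onto. The condition in (iv) then holds if and only if $\ker(S_z-\alpha)=0$, that is, if and only if the index is zero.
\end{proof}

For $\varphi(w)=w$ this is the index one condition of Shimorin's theorem. Thus allowing the approximating zeros to leave the diagonal produces no new limits that contain $z-w$. Hedenmalm's invariant subspace of index two (\cite{He}) gives a finitely generated Hilbert-Schmidt submodule that is not approximable. By Theorem \ref{poly}, it becomes approximable after multiplication by an inner function. So approximability is not a unitary invariant.

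We do not know whether the polynomial in Theorem \ref{poly} is needed.\\

{\bf Question}. Is every Hilbert-Schmidt submodule of $H^2(\D^2)$ unitarily equivalent to an approximable submodule?

\begin{thebibliography}{99}
\bibitem{AC} P. Ahern and D. Clark, Invariant subspaces and analytic continuation in several variables, J. Math. Mech. 19 (1970), 963--969.
\bibitem{Al} G. Allaire, Homogenization and two-scale convergence, SIAM J. Math. Anal. 23 (1992), 1482--1518.
\bibitem{ABJK} D. Alpay, T. Bhattacharyya, A. Jindal and P. Kumar, A dilation theoretic approach to approximation by inner functions, arXiv:2203.10936.
\bibitem{Be} H. Bercovici, Operator Theory and Arithmetic in $H^\infty$, Amer. Math. Soc., 1988.
\bibitem{CFG} B. Chen, X. Fang and F. Guo, The Brown--Shields conjecture: two approximation theorems and a counterexample, arXiv:2611.16997.
\bibitem{Ga} M. F. Gamal', On contractions that are quasiaffine transforms of unilateral shifts, arXiv:1804.07385.
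\bibitem{GY} K. Guo and R. Yang, The core function of submodules over the bidisk, Indiana Univ. Math. J. 53 (2004), 205--222.
\bibitem{He} H. Hedenmalm, An invariant subspace of the Bergman space having the codimension two property, J. Reine Angew. Math. 443 (1993), 1--9.
\bibitem{IY} K. Izuchi and R. Yang, $N_\varphi$-type quotient modules on the torus, New York J. Math. 14 (2008), 431--457.
\bibitem{LLZ} Z. Lin, Y. Lu and C. Zu, Weak and strong approximate spectral synthesis in radial weighted Bergman spaces, arXiv:2611.39403.
\bibitem{LIY} S. Luo, K. J. Izuchi and R. Yang, Hilbert-Schmidtness of some finitely generated submodules in $H^2(\D^2)$, arXiv:1808.08880.
\bibitem{LYZ} S. Luo, R. Yang and C. Zu, Hilbert--Schmidt submodules of the Hardy space over the bidisk: an approach via operator model theory, arXiv:2612.24670.
\bibitem{MT} T. S. Motzkin and O. Taussky, Pairs of matrices with property L. II, Trans. Amer. Math. Soc. 80 (1955), 387--401.
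\bibitem{Ni} N. K. Nikolski, Two problems on spectral synthesis, J. Soviet Math. 26 (1984), 2185--2186.
\bibitem{Ru} W. Rudin, Function Theory in Polydiscs, Benjamin, 1969.
\bibitem{Sh} S. Shimorin, Approximate spectral synthesis in the Bergman space, Duke Math. J. 101 (2000), 1--39.
\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, Harmonic Analysis of Operators on Hilbert Space, 2nd ed., Springer, 2010.
\bibitem{WZZ} P. Wang, C. Zhao and Z. Zhu, Essential normality of quotient modules vs. Hilbert-Schmidtness of submodules in $H^2(\D^2)$, arXiv:2407.18455.
\bibitem{Ya99} R. Yang, The Berger-Shaw theorem in the Hardy module over the bidisk, J. Operator Theory 42 (1999), 379--404.
\bibitem{Ya01} R. Yang, Operator theory in the Hardy space over the bidisk (III), J. Funct. Anal. 186 (2001), 521--545.
\bibitem{Ya05} R. Yang, The core operator and congruent submodules, J. Funct. Anal. 228 (2005), 469--489.
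\end{thebibliography}
\end{document}
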